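\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\ebs}{\textsc{LS-Boost}$(\varepsilon)$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{An Exact Overfitting Law for Boosting\\ in High-Dimensional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the test error of least squares boosting at every iteration and for every learning rate $\eps\in(0,1]$, in linear regression with $p\gg n$ correlated Gaussian features and a signal of small $\ell_1$ norm. The test error follows the training error down to the noise variance $\sigma^2$. After that, each unit of training error removed adds $\eps/(2-\eps)$ units of test error. Boosting run forever therefore interpolates the data with excess risk $\sigma^2\eps/(2-\eps)+o(1)$, and it is consistent without early stopping if and only if $\eps\to0$. We also find the exact decay of the training error, and show that the $\ell_1$ norm of the coefficients is $2/(2-\eps)$ times that of the \textsc{Lasso} solution with the same training error. The formulas are the same for all well-conditioned covariance matrices. For vanishing learning rates we obtain the sharp order $\sigma^2(\eps+1/\log(p/n))$ of the excess risk. The proof shows that greedy selection uses up all the entropy available in the choice of features, and that this prevents the algorithm from returning to a feature or to its correlated neighbors.
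\end{abstract}

\section{Introduction}

Boosting builds a predictor from many small corrections, each fitted to the errors left by its predecessors. It began with AdaBoost \cite{FS}, was recast as stagewise additive modeling in \cite{FHT}, and was developed for regression in \cite{Friedman}. Two empirical facts have accompanied it throughout. Boosting overfits surprisingly little when it is run for too long \cite{SFBL,FHT}, and it tends to predict better when its corrections are shrunk by a small learning rate \cite{Friedman}. This paper gives a single formula that connects the two facts in high-dimensional linear regression.

\paragraph{Least Squares Boosting -- \ebs}
Let $X=[X_1,\dots,X_p]\in\R^{n\times p}$ be the model matrix and $y\in\R^n$ the response. We study the following algorithm of \cite{Friedman}. It is also called componentwise $L_2$-boosting and, for $\eps=1$, matching pursuit.

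\begin{center}\textbf{Algorithm:} \ebs\end{center}
Start from $\beta^0=0$ and $r^0=y$. For $k=0,1,2,\dots$:
\begin{enumerate}
\item Choose $j_k$ attaining $\lambda_k:=\max_j|\ip{X_j}{r^k}|/\|X_j\|$.
\item Put $a_k:=\eps\ip{X_{j_k}}{r^k}/\|X_{j_k}\|^2$, $\ \beta^{k+1}:=\beta^k+a_ke_{j_k}$ and $r^{k+1}:=r^k-a_kX_{j_k}$.
\end{enumerate}
Expanding the square gives
\begin{equation}\label{energy}
\|r^{k+1}\|^2=\|r^k\|^2-\eps(2-\eps)\lambda_k^2 .
\end{equation}

\paragraph{Boosting and Early Stopping}
Freund, Grigas and Mazumder \cite{FGM} asked how $k$ and $\eps$ jointly govern the fit and the regularization of \ebs. They proved upper bounds, valid for every dataset, on the training error and on $\|\beta^k\|_1$. These bounds do not determine the test error, which is the reason for tuning $k$ and $\eps$.

Statistical guarantees for the algorithm are upper bounds at a well-chosen stopping time \cite{ZY,Buhlmann,LSK}. Exact risk formulas exist when the base learner is a fixed linear smoother \cite{BY}, and for the maximum-margin limit of AdaBoost \cite{LS}. Tiomoko \cite{Tiomoko} shows that the learning rate scales the variance of a randomized linear learner. For the greedy learner, that paper treats $\eps=1$ and a bounded number of iterations.

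\paragraph{Boosting and Basis Pursuit}
For small $\eps$ the boosting path resembles the \textsc{Lasso} path, although the two differ in general \cite{LARS,HTTW}. The \textsc{Lasso} path ends at basis pursuit, the interpolant of least $\ell_1$ norm. Following \cite{KZSS}, Wang, Donhauser and Yang \cite{WDY} showed that basis pursuit has excess risk $(1+o(1))\sigma^2/\log(p/n)$ for independent Gaussian features. Su, Li and Liu \cite{SLL} ask when $L_2$-boosting overfits benignly. They identify the endpoint of the infinitesimal boosting flow with basis pursuit, and analyze the latter. We work with the iterates themselves. For fixed $\eps>0$, their limit turns out to differ from basis pursuit at leading order, both in norm and in risk.

\paragraph{Contributions}
\begin{enumerate}
\item We obtain asymptotically exact formulas for the test error, the training error and the $\ell_1$ norm along the path of \ebs, uniformly in $k$ and $\eps$ (Theorem~\ref{main}). The covariance matrix needs no structure beyond a bound on its condition number.
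\item In particular, the test error of boosting run forever is $\sigma^2/(1-\eps/2)+o(1)$. To our knowledge, this is the first determination of the risk of the interpolant that \ebs\ computes.
\item We show that the excess risk of this interpolant has order $\sigma^2(\eps+1/\log(p/n))$, however small $\eps$ is (Theorem~\ref{rate}). The upper bound also covers incremental forward stagewise regression.
\item We give a method for following a greedy algorithm through order $n/\log(p/n)$ adaptive selections. It rests on an entropy bound that the algorithm attains with equality (Section~\ref{sec:revisit}).
\end{enumerate}

\paragraph{Organization of the Paper}
Section~\ref{sec:exact} states and interprets the exact formulas. Section~\ref{sec:small} treats small learning rates, and Section~\ref{sec:revisit} treats learning rates bounded away from zero. The longer proofs are in Appendix~\ref{app}.

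\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $e_j$ for the unit vectors, $[p]=\{1,\dots,p\}$, $x_+=\max(x,0)$ and $\|v\|_\Sigma^2=v^T\Sigma v$. Limits are taken as $n\to\infty$. Every $o(\cdot)$ and $O(\cdot)$ denotes a deterministic bound that does not depend on $\eps$, on $k$, or on how ties are broken. Positive constants $c,C$ may change from line to line.

\section{\ebs: Exact Profiles and Statistical Implications}\label{sec:exact}

\paragraph{Roadmap}
We state the model and the main theorem, explain where the constant $\eps/(2-\eps)$ comes from, and compare boosting with the \textsc{Lasso}.

\subsection{Exact Profiles and Intuition}
We observe $n$ independent samples from a linear model with $N(0,\Sigma)$ features and $N(0,\sigma^2)$ noise, and divide the data by $\sqrt n$. Thus
\[
y=X\beta^*+\xi ,
\]
where the rows of $X$ are independent $N(0,\Sigma/n)$ vectors and $\xi\sim N(0,\sigma^2I/n)$ is independent of $X$. The matrix $\Sigma$ has unit diagonal and condition number $\kappa$, so its eigenvalues lie in $[1/\kappa,\kappa]$. The training error of $\beta^k$ is $\|r^k\|^2$. Its test error is $\sigma^2+R_k$, where
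\[
R_k:=\|\beta^k-\beta^*\|_\Sigma^2
\]
is the excess risk. Put
\[
L:=\log(p/n),\qquad \rho:=\sqrt{2L/n}.
\]
The quantities $p,\Sigma,\beta^*$ may depend on $n$. We use three assumptions.
\begin{itemize}
\item[(A1)] $p/n\to\infty$ and $\log p=o(n)$.
\item[(A2)] $\sigma>0$ is fixed, $\|\beta^*\|_\Sigma=O(1)$ and $\rho\|\beta^*\|_1\to0$.
\item[(A3)] $\log\kappa+\log\log n=o(L)$.
\end{itemize}
For example, all three hold if $n^{1+c}\le p\le e^{o(n)}$, if $\kappa$ and the signal variance are bounded, and if $\beta^*$ has $o(n/\log p)$ nonzero entries.

\begin{theorem}\label{main}\textbf{(Exact Profiles of \ebs)}
Assume (A1)--(A3). With probability tending to one, the following hold simultaneously for all $\eps\in(0,1]$ and all $k\ge0$:
\begin{itemize}
\item[(i)] (test error):
\[
R_k=\big(\|r^k\|^2-\sigma^2\big)_++\frac{\eps}{2-\eps}\big(\sigma^2-\|r^k\|^2\big)_++o(1).
\]
\item[(ii)] ($\ell_1$-shrinkage of coefficients):
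\[
\rho\|\beta^k\|_1=\frac{2}{2-\eps}\big(\sigma-\|r^k\|\big)_++o(1).
\]
\item[(iii)] (training error): for any fixed $c>0$, whenever $\eps\rho^2k\ge c$,
\[
\|r^k\|^2=\sigma^2\exp\big(-\eps(2-\eps)\rho^2k\big)+o(1).
\]
\item[(iv)] (limit): $\beta^k$ converges to a vector $\beta^\infty$ with $X\beta^\infty=y$, and
\[
R_\infty=\frac{\eps}{2-\eps}\,\sigma^2+o(1).
\]
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\paragraph{Some Intuition Behind Theorem~\ref{main}}
Suppose the signal has been learned, and every later iteration selects a new feature uncorrelated with the previous ones. Iteration $k$ then adds about $\eps^2\lambda_k^2$ to the excess risk. By \eqref{energy} it removes $\eps(2-\eps)\lambda_k^2$ from the training error. The ratio is $\eps/(2-\eps)$. The same ratio, multiplied by the largest number of visits to one feature, appears in the upper bound on $\|\beta^k\|^2$ in \cite[Appendix A.2.3]{FGM}.

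The work lies in justifying the supposition. A selected feature keeps a fraction $1-\eps$ of the maximal correlation. Other features may be correlated with it, or weakly correlated with many selected features at once. Moreover, the residual depends on all the columns through about $n/L$ adaptive choices.

\subsection{Statistical Insights from the Exact Profiles}

The path has two phases. In the first, test and training error fall together to $\sigma^2$. In the second, parts (i) and (iii) give
\[
R_k=\frac{\eps\sigma^2}{2-\eps}\Big(1-e^{-\eps(2-\eps)\rho^2k}\Big)+o(1).
\]
So the learning rate sets a ceiling on overfitting, and the number of iterations only decides how close one comes to it. Never stopping doubles the test error when $\eps=1$, and raises it by about $5\%$ when $\eps=0.1$. The limit $\beta^\infty$ is consistent if and only if $\eps\to0$.

Part (iii) also identifies the true linear rate. For $\Sigma=I$, the guarantee in \cite[Theorem 2.1]{FGM} has exponent about $\eps(2-\eps)/(4n)$ per iteration. Its dependence on $\eps$ is exact, and the true exponent is larger by the factor $8\log(p/n)$.

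\begin{corollary}\label{lasso}\textbf{(Comparison with the \textsc{Lasso})}
Assume (A1)--(A3). For $0\le s\le\sigma$, let $\tilde\beta_s$ minimize $\|\beta\|_1$ subject to $\|y-X\beta\|\le s$. With probability tending to one, uniformly in $s$,
\[
\rho\|\tilde\beta_s\|_1=\sigma-s+o(1),\qquad \|\tilde\beta_s-\beta^*\|_\Sigma=o(1).
\]
Hence, at any fixed training error below $\sigma^2$, the ratio of the $\ell_1$ norms of \ebs\ and of the \textsc{Lasso} is $2/(2-\eps)+o(1)$.
\end{corollary}

\paragraph{Scope}
The features are Gaussian, and (A3) excludes strong factor models such as the equicorrelated design. The formulas are asymptotic, and by Theorem~\ref{rate} their errors cannot be uniformly smaller than order $1/L$. They do not compare learning rates at the best stopping time, where the excess risk is $o(1)$ for every $\eps$.

\section{Small Learning Rates and Forward Stagewise Regression}\label{sec:small}

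\paragraph{Roadmap}
We bound the length of the boosting path for an arbitrary dataset. We then use this bound to separate the two phases and to find the order of the risk for all $\eps$. The algorithm commutes with rescaling $y$, so \emph{from now on $\sigma=1$}.

\subsection{Bounds on the Length of the Path}
In the next proposition, iteration $k$ may use its own learning rate $\eps_k\in(0,\eps]$. Put
\[
\ell_k:=\sum_{i<k}\eps_i\lambda_i,\qquad q_k:=\lambda_k/\|r^k\| .
\]
Then $\sum_j\|X_j\|\,|\beta^k_j|\le\ell_k$. If a residual is zero, the algorithm no longer moves, and we ignore the remaining iterations.

\begin{proposition}\label{length}\textbf{(Path Length)}
For every dataset and every $k$:
\begin{itemize}
\item[(i)] $q_k(\ell_{k+1}-\ell_k)\le\frac2{2-\eps}\big(\|r^k\|-\|r^{k+1}\|\big)$.
\item[(ii)] For any $\beta$, with $A:=\sum_j\|X_j\|\,|\beta_j|$, we have $\big(\|r^k\|-\|y-X\beta\|\big)_+^2(A+\ell_k)\le A\|y\|^2$.
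\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{energy}, $\|r^k\|-\|r^{k+1}\|\ge\eps_k(2-\eps_k)\lambda_k^2/(2\|r^k\|)$, which gives (i).

Part (ii) adapts an argument of DeVore and Temlyakov \cite{DT}. It is trivial if $A=0$. Otherwise let $x_k=\|r^k\|-\|y-X\beta\|$, a nonincreasing sequence. If $x_k>0$, then
\[
\lambda_k(A+\ell_k)\ge\ip{r^k}{X(\beta-\beta^k)}\ge\|r^k\|x_k .
\]
With $z=(\ell_{k+1}-\ell_k)/(A+\ell_k)$, part (i) now gives $x_{k+1}\le(1-z/2)x_k$. Since $(1-z/2)_+^2(1+z)\le1$, the left side of (ii) is nonincreasing in $k$.
\end{proof}

We mark the end of the first phase by
\[
k_0:=\min\{k:\|r^k\|\le\|\xi\|+\zeta\},\qquad \zeta:=(\rho\|\beta^*\|_1)^{1/3}.
\]

\begin{proposition}\label{phases}\textbf{(The Two Phases of \ebs)}
Assume (A1), (A2) and $\log\kappa=o(L)$. With probability tending to one, for all $\eps\in(0,1]$:
\begin{itemize}
\item[(i)] (correlation values): $q_k\ge(1-o(1))\rho$ for all $k$, and $\beta^k$ converges to an interpolant.
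\item[(ii)] (first phase): for $k\le k_0$, we have $\rho\ell_k=o(1)$ and $R_k=\|r^k\|^2-1+o(1)$. Moreover $\eps\rho^2k_0$, $R_{k_0}$ and $\|r^{k_0}-\xi\|$ are $o(1)$.
\item[(iii)] (second phase): for $k\ge k_0$, we have $R_k\le3\eps+o(1)$ and
\[
1-\|r^k\|-o(1)\le\rho\|\beta^k\|_1\le\rho\ell_k+o(1)\le\tfrac2{2-\eps}(1-\|r^k\|)+o(1).
\]
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:phases}.

\subsection{Deriving and Interpreting the Sharp Rate}

\begin{theorem}\label{rate}\textbf{(Order of the Excess Risk)}
Assume (A1) and (A2), with $\kappa=O(1)$, $(\log p)^3=O(n)$ and $\rho\|\beta^*\|_1=O(L^{-3})$. There are constants $c,C>0$ such that, with probability tending to one, for all $\eps\in(0,1]$:
\begin{itemize}
\item[(i)] (upper bound): $R_k\le C(\eps+1/L)$ for all $k\ge k_0$. This remains true for arbitrary, possibly data-dependent, learning rates $\eps_k\in(0,\eps]$.
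\item[(ii)] (lower bound): $R_\infty\ge c(\eps+1/L)$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:rate}.

\paragraph{Interpreting the Guarantees}
Lowering the learning rate improves the order of the limiting risk until $\eps$ reaches $1/\log(p/n)$, and no further. From then on boosting has the order of risk that \cite{WDY} found for basis pursuit.

Incremental forward stagewise regression changes the selected standardized coefficient by a fixed amount $h$. It is the case $\eps_k=h/\lambda_k$. Let $h=o(\rho/L)$, and run it until $\lambda_k<Lh$. All rates used are at most $1/L$, and the final residual has norm $O(Lh/\rho)=o(1)$. So its training error vanishes, while its excess risk is $O(1/L)$.

\section{Greedy Selection, Entropy, and Revisits}\label{sec:revisit}

\paragraph{Roadmap}
We now justify the supposition behind Theorem~\ref{main}. We split the selected features into nearly uncorrelated clusters. We bound the total chance correlation that any choice of clusters can have. Finally we show that \ebs\ attains this bound and, as a result, almost never enters a cluster twice. Revisits were studied in \cite{LSK}, where lower bounds on their frequency yield rates for fitting a sparse signal. Here we need an upper bound, in the phase where noise is fitted.

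Throughout this section we assume (A1)--(A3), fix $\mu>0$, and put $m:=\lceil\mu/\rho^2\rceil$. Then $m\to\infty$ and $m\asymp n/L$.

\subsection{Clusters and the Entropy Bound}

\begin{proposition}\label{clusters}\textbf{(Cluster Decomposition)}
For large $n$, each $T\subseteq[p]$ with $|T|\le m$ can be assigned a partition into $\nu(T)$ clusters such that:
\begin{itemize}
\item[(i)] (near independence): the matrix $E_T$, obtained from $\Sigma_{TT}$ by setting to zero all entries whose two indices lie in the same cluster, satisfies $\|E_T\|\le1/(\kappa\log^2n)$.
\item[(ii)] (entropy): for every $\nu\le m$, at most $\exp(\nu L+o(n))$ sets $T$ have $\nu(T)=\nu$.
\end{itemize}
\end{proposition}

So a whole cluster carries no more entropy than a single freely chosen feature. The proof, in Appendix~\ref{app:clusters}, uses random sparsification in the manner of Maurey \cite{Pisier}. It also borrows from the container method \cite{KW} the idea of locating a large set from a small fingerprint.

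On $\R^T$ define $\ip vw_\circ:=v^T(\Sigma_{TT}-E_T)w$. Vectors supported on different clusters are orthogonal in this inner product, and $\|v\|_\circ=(1+o(1))\|v\|_\Sigma$.

A \emph{test of order $B$} on $T$ consists of the following data:
\begin{itemize}
\item an ordered partition $T=T_1\cup\dots\cup T_B$ into possibly empty unions of clusters;
\item for $b\le B$ and $i\in\{1,2\}$, a vector $w_{bi}$ supported on $T_b$, and a vector $z_{bi}=s_{bi}\xi+Xx_{bi}$ with $x_{bi}$ supported on $T_{<b}:=T_1\cup\dots\cup T_{b-1}$.
\end{itemize}
We require $|s_{bi}|,\|x_{bi}\|_\circ,\|w_{bi}\|_\circ\le B$. The \emph{value} of the test is
\[
V:=\sum_b\Big[\sum_i\ip{z_{bi}}{Xw_{bi}}-\frac12\sum_{i,i'}\ip{z_{bi}}{z_{bi'}}\ip{w_{bi}}{w_{bi'}}_\circ\Big].
\]
It measures how strongly later clusters are correlated, in the sample, with the noise and with earlier clusters.

\begin{proposition}\label{budget}\textbf{(Entropy Bound on Chance Correlations)}
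There is a sequence $B\to\infty$ with $B\le m$ such that, with probability tending to one, every test of order $B$ on every set $T$ with $|T|\le m$ satisfies
\[
V\le\nu(T)\rho^2/2+o(1).
\]
\end{proposition}

The proof is in Appendix~\ref{app:budget}.

\subsection{Revisits Are Negligible}

\begin{theorem}\label{norevisit}\textbf{(Dynamics of the Second Phase)}
Fix $\eps_0,\alpha\in(0,1)$. With probability tending to one, the following holds for all $\eps\in[\eps_0,1]$ and all $K\ge k_0$ such that $\|r^k\|\ge\alpha$ for $k_0\le k<K$. Let $T=\{j_k:k_0\le k<K\}$, and let $N$ be the set of those iterations in $[k_0,K)$ that enter a cluster of $T$ for the first time. Then, with all sums restricted to $k_0\le k<K$:
\begin{itemize}
\item[(i)] (revisits): $\sum_{k\notin N}a_k^2=o(1)$ and $\rho\sum_{k\notin N}|a_k|=o(1)$.
\item[(ii)] (correlation values): $\sum_k(q_k-\rho)^2=o(1)$.
\item[(iii)] (regression coefficients): $\|\beta^K-\beta^{k_0}\|_\Sigma^2=\sum_ka_k^2+o(1)$.
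\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:revisit}.

\paragraph{Some Intuition Behind Theorem~\ref{norevisit}}
A feature selected at a first visit has correlation at least $(1-o(1))\rho$ with the residual. It therefore contributes $\rho^2/2$ to the value of a suitable test, and the first visits exhaust the bound of Proposition~\ref{budget}. No other chance correlation can remain. In effect, a new column interacts with the old ones only through the current residual.

Each first visit then multiplies the inner product of the residual with every old column by about $1-\eps\rho^2$. It multiplies the selection threshold $\rho\|r^k\|$ by the larger factor $1-\eps(1-\eps/2)\rho^2$. An old column starts at no more than $1-\eps$ times the threshold and falls further behind.

\appendix
\section{Technical Details}\label{app}

\subsection{Properties of Gaussian Designs}

Write $X=ZD$, where $D=\Sigma^{1/2}$ and $Z$ has independent $N(0,1/n)$ entries. Put $\bar\xi=\xi/\|\xi\|$ and $\delta=7\sqrt{(\log p)/n}$. With probability tending to one, $\|\xi\|$ and all $\|X_j\|$ lie in $[1-\delta,1+\delta]$, and $\|y\|=O(1)$. All arguments about the algorithm take place on this event.

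Let $g$ be a standard Gaussian vector. For $t\ge0$ define
\[
F_t(z):=\max_{\|v\|_\Sigma\le1}\big(\ip z{Dv}-t\|v\|_1\big),\qquad \omega(t):=\E F_t(g/\sqrt n).
\]
The function $F_t$ is $1$-Lipschitz.

We use the comparison inequalities of Gordon and Slepian in the following form \cite{Gordon,TOH}. Let the matrix $G$ and the vectors $g,g'$ be independent and standard Gaussian. Let $u,f$ range over compact subsets of the unit balls, and let $\psi$ be continuous. Put
\[
Y=\ip u{Gf}+\psi(u,f),\qquad Y'=\|u\|\ip gf+\|f\|\ip{g'}u+\psi(u,f).
\]
Then $\E\min\max Y\ge\E\min\max Y'-1$, whichever of the two variables is minimized, and $\E\max Y\le\E\max Y'+1$.

Part (a) below is a bound of the type used in \cite{KZSS,WDY}. Part (c) is a local form of the $\ell_1$ quotient property \cite{Woj}.

\begin{lemma}\label{gauss}
Fix $t\ge0$. With probability at least $1-4p^{-4}$:
\begin{itemize}
\item[(a)] For all $s\in\R$ and $v\in\R^p$, with $h=(s^2+\|v\|_\Sigma^2)^{1/2}$,
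\[
\big|\,\|s\xi-Xv\|-h\,\big|\le t\|v\|_1+\omega(t)\|v\|_\Sigma+\delta h .
\]
\item[(b)] For all $v$, $\ \ip{\bar\xi}{Xv}\le t\|v\|_1+(\omega(t)+\delta)\|v\|_\Sigma$.
\item[(c)] $\|X^Tu\|_\infty\ge t$ for every unit vector $u$ with $\|u-\bar\xi\|\le\omega(t)-\delta$.
\end{itemize}
Moreover, $\kappa^{-1/2}\omega_0(t)-n^{-1/2}\le\omega(t)\le\kappa^{1/2}\omega_0(t)$, where
\begin{equation}\label{omega}
\omega_0(t)^2:=\frac pn\,\E(|g_1|-t\sqrt n)_+^2\asymp(t\sqrt n)^{-3}e^{L-nt^2/2}\qquad(t\sqrt n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Each extremum considered below is a $1$-Lipschitz function of $(\xi,Z)$, or of $Z$ given $\xi$. So a deviation of $3\sqrt{(\log p)/n}$ from its mean in a given direction has probability at most $p^{-4}$.

(a) By homogeneity take $h=1$, and put $\pi(v)=t\|v\|_1+\omega(t)\|v\|_\Sigma$. With an extra standard Gaussian $g_0$,
\[
\E\max_{h=1}\Big(\frac{sg_0+\ip g{Dv}}{\sqrt n}-\pi(v)\Big)\le\frac{\E|g_0|}{\sqrt n}+\E\big(F_t(g/\sqrt n)-\omega(t)\big)_+\le\frac2{\sqrt n}.
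\]
Write the norm as a maximum over unit vectors $u$, and use $\sqrt n-1\le\E\|g'\|\le\sqrt n$. Comparison gives
\[
\E\min_{h=1}(\|s\xi-Xv\|+\pi(v))\ge1-4/\sqrt n,\qquad \E\max_{h=1}(\|s\xi-Xv\|-\pi(v))\le1+4/\sqrt n .
\]

(b) The vector $Z^T\bar\xi$ is distributed as $g/\sqrt n$, and the claim says that $F_t(Z^T\bar\xi)\le\omega(t)+\delta$.

(c) Condition on $\xi$, and let $U$ be the indicated set of unit vectors, assumed nonempty. Then $\E\max_U|\ip{g'}u|\le1+(\omega(t)-\delta)\sqrt n$. Comparison gives $\E\min_UF_t(Z^Tu)\ge\delta-2/\sqrt n$. So the minimum is positive with the required probability. Finally, $F_t(Z^Tu)>0$ implies $\|X^Tu\|_\infty>t$.

For the last claim, let $S(z)$ be the vector $Dz$ soft-thresholded at level $t$. Then $\ip z{Dv}-t\|v\|_1\le\|S(z)\|\,\|v\|$, with equality at $v=S(z)$. Hence $\kappa^{-1/2}\|S(z)\|\le F_t(z)\le\kappa^{1/2}\|S(z)\|$. The variable $\|S(g/\sqrt n)\|$ has second moment $\omega_0(t)^2$, and its variance is at most $\kappa/n$ by the Gaussian Poincar\'e inequality. The estimate in \eqref{omega} is the usual one for Gaussian tails.
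\end{proof}

\subsection{Additional Details for Section~\ref{sec:small}}

\subsubsection{Proof of Proposition~\ref{phases}}\label{app:phases}
For fixed $\eta\in(0,1)$, \eqref{omega} and $\log\kappa=o(L)$ give $\omega((1-\eta)\rho)\to\infty$ and $\omega((1+\eta)\rho)\to0$. The same holds for some sequence $\eta\to0$.

Lemma~\ref{gauss}(c) now gives $q_k\ge(1-o(1))\rho$. Hence $r^k\to0$ by \eqref{energy}, and $\ell_k$ is bounded by Proposition~\ref{length}(i). This proves (i). Lemma~\ref{gauss}(a) gives, for all $s$ and $v$,
\begin{equation}\label{P}
\big|\,\|s\xi-Xv\|-h\,\big|\le(1+o(1))\rho\|v\|_1+o(1)h,\qquad h=(s^2+\|v\|_\Sigma^2)^{1/2}.
\end{equation}

If $\beta^*=0$ then $k_0=0$. Otherwise Proposition~\ref{length}(ii) with $\beta=\beta^*$ gives $\rho\ell_k\le C\rho\|\beta^*\|_1/\zeta^2=C\zeta$ for $k<k_0$. One step has length at most $\|y\|$, so
\begin{equation}\label{firstlength}
\rho\ell_{k_0}=O(\zeta+\rho)=o(1).
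\end{equation}
This bound also holds for variable learning rates. Every step before $k_0$ has length at least $\eps\rho/2$, so $\eps\rho^2k_0=o(1)$. Applying \eqref{P} with $s=1$ and $v=\beta^k-\beta^*$ gives $1+R_k=\|r^k\|^2+o(1)$ for $k\le k_0$. In particular $R_{k_0}=o(1)$. Applying it with $s=0$ gives $\|r^{k_0}-\xi\|=o(1)$. This proves (ii).

For $k\ge k_0$, summing Proposition~\ref{length}(i) gives the upper bounds in the display of (iii). Then \eqref{P} gives
\[
1\le\sqrt{1+R_k}\le\|r^k\|+\rho\|\beta^k\|_1+o(1)\le\tfrac2{2-\eps}+o(1)\le1+\eps+o(1),
\]
which yields the remaining claims. \qed

\subsubsection{Proof of Theorem~\ref{rate}}\label{app:rate}
Here $\delta,\rho,\zeta=O(1/L)$. Define $t_0$ by $\omega_0(t_0)^2=1/L$, so that $t_0=(1+o(1))\rho$. Put $t_s=(1-s/L)t_0$ for integers $0\le s\le\lceil2\log L\rceil$. By \eqref{omega},
\[
ce^{s/2}/\sqrt L\le\omega(t_s)-\delta\le\omega(t_s)+\delta\le Ce^{3s/2}/\sqrt L .
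\]
For the largest $s$ the left side exceeds $2$. We work on the event that Lemma~\ref{gauss} holds at every $t_s$. Put $\theta_k=\big\|r^k/\|r^k\|-\bar\xi\big\|$. Part (c), used with the least $s$ for which $ce^{s/2}/\sqrt L\ge\theta_k$, gives
\begin{equation}\label{local}
t_0/q_k\le1+C\log(2+L\theta_k^2)/L .
\end{equation}

\emph{Upper bound.} Put
\[
H:=1/L+\sup_{k\ge k_0}\big(\|r^k\|+t_0\ell_k-1\big)_+ .
\]
By \eqref{firstlength}, \eqref{local} and Proposition~\ref{length}(i), $H=O(1)$. Let $k\ge k_0$. We have $t_0\|\beta^k-\beta^*\|_1\le t_0\ell_k+O(1/L)$. So part (a) at $t_0$ gives first $R_k=O(1)$, and then $\sqrt{1+R_k}\le1+CH+C\sqrt{R_k/L}$. Hence $R_k\le CH$. Part (b) at $t_0$ now gives
\[
\tfrac12\|r^k\|\theta_k^2=\|r^k\|-\|\xi\|+\ip{\bar\xi}{X(\beta^k-\beta^*)}\le CH .
\]
Insert this in \eqref{local}, and use Proposition~\ref{length}(i):
\[
t_0(\ell_{k+1}-\ell_k)\le\Big(1+\eps+\frac CL\log\Big(2+\frac{CLH}{\|r^k\|}\Big)\Big)\big(\|r^k\|-\|r^{k+1}\|\big).
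\]
We sum from $k_0$, where $\|r^{k_0}\|+t_0\ell_{k_0}\le1+O(1/L)$. The logarithm is decreasing in $\|r^k\|$, so its sum is at most the corresponding integral:
\[
LH\le2L\eps+C+C\int_0^2\log(2+CLH/x)\,dx\le2L\eps+C\log(2+LH).
\]
Thus $H\le C(\eps+1/L)$, which proves (i).

\emph{Lower bound.} Let $v=\beta^\infty-\beta^*$. Then $Xv=\xi$ and $t_0\|v\|_1\le1+C(\eps+1/L)$. If $\eps\le1/L$, part (b) at $t_s$ gives
\[
1-\delta\le(1-s/L)(1+2C/L)+Ce^{3s/2}\sqrt{R_\infty/L}.
\]
Taking $s$ to be a large constant yields $R_\infty\ge c/L$.

If $\eps>1/L$, then by \eqref{energy} there is $K\in[k_0,k_0+C/(\eps\rho^2)]$ with $\|r^K\|\le1/10$. Let $S=\{j_k:k_0\le k<K\}$. Proposition~\ref{length}(i) and \eqref{firstlength} give $t_0\|v_{S^c}\|_1\le1/3$. Also $t_0\|v_S\|_1\le t_0\sqrt{\kappa|S|R_\infty}\le C\sqrt{R_\infty/\eps}$. Part (b) at $t_0$ gives $1-\delta\le1/3+C\sqrt{R_\infty/\eps}$, so $R_\infty\ge c\eps$. \qed

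\subsection{Additional Details for Section~\ref{sec:revisit}}

\subsubsection{Proof of Proposition~\ref{clusters}}\label{app:clusters}
Put $\eta=1/(\kappa\log^3n)$ and $\Lambda=L/\eta$. By (A3), $\log(\kappa\Lambda)=o(L)$. Join distinct $i,j\in[p]$ by an edge if $|\Sigma_{ij}|>1/\Lambda$. Since $\sum_j\Sigma_{ij}^2\le\kappa$, all degrees are at most $\kappa\Lambda^2$.

\emph{The partition.} Split $T$ into the components of its induced subgraph. Let $E$ be $\Sigma_{TT}$ with all entries inside a component set to zero, so that $|E_{ij}|\le1/\Lambda$. Call a nonempty $S\subseteq T$ \emph{exposed} if some $v\in\R^T$ satisfies $\|v\|^2\le|S|/\eta^2$ and $|(Ev)_i|\ge1$ for all $i\in S$. Take a maximal family of disjoint exposed sets $S_l$, with witnesses $v_l$ and union $T_0$. Merge all components that meet $T_0$ into one cluster. Every other component is a cluster by itself.

Let $v$ be a unit vector. By maximality, the $s$-th largest of the numbers $|(Ev)_i|$, $i\notin T_0$, is less than $\eta/\sqrt s$. So the rows of $E$ outside $T_0$ form a matrix of norm at most $\eta\sqrt{1+\log m}$. The symmetric matrix $E_T$ vanishes on the diagonal block of the merged cluster, and its rows outside that cluster are rows of $E$. Hence $\|E_T\|\le2\eta\sqrt{1+\log m}$, which proves (i).

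\emph{Locating the merged components.} Define, independently of $T$,
\begin{gather*}
\mathcal W=\{w\in\Lambda\mathbb Z^p:\ \|w\|_1\le200m/\eta,\ \|w\|\le3\Lambda\sqrt m\},\\
U(w)=\operatorname{supp}(w)\cup\{i\in[p]:|(\Sigma w)_i|\ge1/2\}.
\end{gather*}
For $w\in\mathcal W$, the integer vector $w/\Lambda$ has $\ell_1$ norm at most $s_0=200m/L$. Hence
\[
\log|\mathcal W|\le s_0\log(3ep/s_0)=O(m),\qquad |U(w)|\le s_0+36\kappa^2\Lambda^2m=me^{o(L)}.
\]

Let $v=\sum_l\pm v_l$ with independent uniform signs. Given $v$, obtain $w$ by rounding each coordinate, independently and without bias, to an adjacent multiple of $\Lambda$. Fix $i\in T_0$. Flipping the sign of the witness for $i$ shows that $|(Ev)_i|\ge1$ with probability at least $1/2$. Also $\E\|v\|^2\le m/\eta^2$. So with probability at least $1/4$ we have both $|(Ev)_i|\ge1$ and $\|v\|\le2\sqrt m/\eta$.

Condition on such a $v$. The variable $Y=(Ew)_i$ is its mean $(Ev)_i$ plus a sum of independent centered terms, each at most $1$ in absolute value. Therefore
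\[
\E Y^4\le8(\E Y)^4+8\big(3(\operatorname{Var}Y)^2+\operatorname{Var}Y\big)\le24(\E Y^2)^2 .
\]
The Paley--Zygmund inequality gives $\Pr(|Y|\ge1/2)\ge1/50$. Moreover $\|w\|\le\|v\|+\Lambda\sqrt m\le3\Lambda\sqrt m$ and $\E\|w\|_1=\|v\|_1\le2m/\eta$. So $\Pr(w\notin\mathcal W)\le1/100$.

If $|Y|\ge1/2$, then the component of $i$ meets $U(w)$: either it meets $\operatorname{supp}(w)$, or $(\Sigma w)_i=Y$. Altogether, for each merged component, with probability at least $1/400$ we have $w\in\mathcal W$ and the component meets $U(w)$.

Take $\lceil\sqrt L\rceil$ independent copies of $w$, replace by $0$ those outside $\mathcal W$, and let $U$ be the union of their sets $U(w)$. For some outcome, all but $m(399/400)^{\sqrt L}=o(m)$ merged components meet $U$. We have $|U|\le me^{o(L)}$, and the number of possible sets $U$ is $\exp(O(m\sqrt L))=\exp(o(n))$.

\emph{Counting.} Choose a root in each component of $T$, inside $U$ when possible. A set $T$ with $\nu(T)=\nu$ is determined by $U$ and the following data.
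\begin{itemize}
\item The roots in $U$. There are at most $m$, which leaves $\exp(m\cdot o(L))$ choices.
\item The other roots. There are at most $s=\nu+o(m)$, which leaves $(ep/s)^s=\exp(\nu L+o(n))$ choices.
\item A depth-first search of each component from its root. This takes at most $2m$ moves in total, which leaves $(\kappa\Lambda^2+1)^{2m}=\exp(m\cdot o(L))$ choices.
\end{itemize}
Since $mL=O(n)$, this proves (ii). \qed

\subsubsection{Proof of Proposition~\ref{budget}}\label{app:budget}
We first record a restricted isometry bound. For $s\le n$, the singular values of an $n\times s$ matrix with independent $N(0,1/n)$ entries lie within $\sqrt{s/n}+x$ of $1$, with probability at least $1-2e^{-nx^2/2}$ \cite[Corollary 5.35]{Vershynin}. Take a union bound over supports, and use Proposition~\ref{clusters}(i). With probability tending to one, for all $T$ with $|T|\le m$, all $s\le m$, and all $v,w\in\R^T$ whose supports together have at most $s$ elements,
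\begin{equation}\label{RIP}
\big|\ip{Xv}{Xw}-\ip vw_\circ\big|\le d_s\|v\|_\circ\|w\|_\circ,\qquad d_s:=C\sqrt{\frac{s\log(ep/s)}n}+\frac C{\log^2n}.
\end{equation}
Here $d_m=O(1)$, and $d_s=o(1)$ when $s=o(m)$. In particular $\|Xv\|\le C\|v\|_\circ$ on $\R^T$.

Fix $B$ and $\gamma>0$. Given $T$, put $\Sigma_\circ=\Sigma_{TT}-E_T$ and $W=\Sigma_\circ^{-1/2}\Sigma_{TT}\Sigma_\circ^{-1/2}$, so that $\|W-I\|=o(1)$. The matrix
\[
X^\circ=X_T\,\Sigma_\circ^{-1/2}W^{-1/2}\Sigma_\circ^{1/2}
\]
has independent $N(0,\Sigma_\circ/n)$ rows. Its submatrices on different clusters are therefore independent. Under \eqref{RIP}, $\|(X^\circ-X_T)v\|=o(1)\|v\|_\circ$.

Fix the partition and the parameters $s_{bi},x_{bi},w_{bi}$ of a test. Let $V^\circ$ be its value with $X^\circ$ in place of $X$ throughout. Condition on $\xi$ and on the columns of $X^\circ$ in $T_{<b}$. The $b$-th linear term is then centered Gaussian with variance $n^{-1}\sum_{i,i'}\ip{z_{bi}}{z_{bi'}}\ip{w_{bi}}{w_{bi'}}_\circ$. Hence $\E e^{nV^\circ}=1$, and
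\[
\Pr\big(V^\circ\ge\nu(T)\rho^2/2+\gamma\big)\le e^{-\nu(T)L-\gamma n}.
\]
For each $T$ there are at most $B^m$ ordered partitions. For each partition, the parameters have a $(1/L)$-net of size $(3BL)^{4B(m+1)}$. Both numbers are $\exp(o(n))$. By Proposition~\ref{clusters}(ii), the union bound over all $T$, partitions and net points tends to zero. Under \eqref{RIP}, moving to a nearest net point and replacing $X$ by $X^\circ$ changes the value by $o(1)$.

Thus, for fixed $B$ and $\gamma$, all tests satisfy $V\le\nu(T)\rho^2/2+2\gamma$ with probability tending to one. Let $B\to\infty$ and $\gamma\to0$ sufficiently slowly. \qed

\subsubsection{Proof of Theorem~\ref{norevisit}}\label{app:revisit}
Take $\mu=4/(\eps_0\alpha^2)$. We work on the event where Propositions~\ref{phases} and~\ref{budget}, \eqref{P} and \eqref{RIP} hold. The rest of the argument is deterministic. Constants may depend on $\eps_0$ and $\alpha$.

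Renumber the iterations so that $k_0=0$. Thus $\|r^0-\xi\|=o(1)$. By \eqref{energy} and Proposition~\ref{phases}(i), $K\le m$ and $\sum\lambda_k^2=O(1)$. For $k<K$,
\begin{equation}\label{steps}
a_k\ip{X_{j_k}}{r^k}=\eps\lambda_k^2,\qquad |a_k|=(1+o(1))\eps\lambda_k\ge(1-o(1))\eps\rho\|r^k\|\ge c\rho .
\end{equation}
Put $\Delta_k=a_ke_{j_k}$ and $\Delta(I)=\sum_{k\in I}\Delta_k$. We call the iterations outside $N$ \emph{revisits}. Note that $|N|=\nu(T)$. For $k\in N$, the vector $\Delta_k$ is $\circ$-orthogonal to all earlier $\Delta_{k'}$.

Let $\gamma>0$ be a small constant, chosen in Step 4. No constant $C$ below depends on it. Let $K'$ be the least integer in $[0,K]$ such that the revisits before $K'$ have $\sum a_k^2>\gamma$. If there is none, let $K'=K$.

\paragraph{Step 1: Short blocks.}
We use the dyadic decomposition familiar from the Rademacher--Menshov inequality. Let $M$ be the least power of two with $M\ge2m/B$. Then $M=o(m)$ and $M\rho^2=o(1)$.

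For a shift $\vartheta\in\{0,\dots,M-1\}$ and $s=1,2,4,\dots,M$, cut $[0,K)$ at $K'$ and at all integers congruent to $\vartheta$ modulo $s$. Call the pieces \emph{$s$-cells}. For an $s$-cell $I=[k,k')$, the inequality $\|r^{k'}\|\le\|r^k\|$ gives
\[
\|X\Delta(I)\|^2\le2\ip{r^k}{X\Delta(I)}\le2\lambda_k\sum_{l\in I}\lambda_l\le s\lambda_k^2+\sum_{l\in I}\lambda_l^2 .
\]
For the cells starting at $0$ or $K'$, use instead $\|X\Delta(I)\|\le2\|r^0\|$. By \eqref{RIP}, $\|\Delta(I)\|_\circ^2\le2\|X\Delta(I)\|^2$. By orthogonality, $\|\Delta(I\cap N)\|_\circ^2=\sum_{I\cap N}a_k^2$. Consequently
\[
W_s:=\sum_{s\text{-cells }I}\big(\|\Delta(I)\|_\circ^2+\|\Delta(I\cap N)\|_\circ^2+\|\Delta(I\setminus N)\|_\circ^2\big)
\]
has average $O(1)$ over $\vartheta$, for every $s$. Summing over powers of two, $\sum_{s<M}d_{2s}=O(d_M+1/\log n)=o(1)$. By Markov's inequality we can fix $\vartheta$ so that
\begin{equation}\label{dyadic}
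W_M=O(1),\qquad\sum_{s<M}d_{2s}W_s=o(1).
\end{equation}

Call the $M$-cells \emph{blocks} and denote them $I_1,I_2,\dots$. There are at most $m/M+3\le B$ of them. Let $r_b$ and $r_{b+1}$ be the residuals before and after block $b$. Let $T_b$ be the union of the clusters first entered in $I_b$. Put
\[
u_b=\Delta(I_b\cap N),\qquad v_b=\Delta(I_b\setminus N),\qquad Q_b=\sum_{k\in I_b\setminus N}a_k^2 .
\]
Then $r_{b+1}=r_b-Xu_b-Xv_b$. The vector $u_b$ is supported on $T_b$, and $v_b$ is supported on $T_{<b+1}$. We write $x_b\approx x_b'$ to mean $\sum_b|x_b-x_b'|=o(1)$.

For $k\in I_b$,
\[
\eps\lambda_k^2=\ip{X\Delta_k}{r_b}-\sum_{k'\in I_b,\ k'<k}\ip{X\Delta_k}{X\Delta_{k'}} .
\]
Sum this over $k\in I_b\cap N$, or over $k\in I_b\setminus N$. For each pair $k'<k$ in a block, there is exactly one $s$ for which the pair lies in two different $s$-cells of the same $2s$-cell. Group the pairs accordingly. By \eqref{RIP} and \eqref{dyadic}, replacing $\ip{X\Delta_k}{X\Delta_{k'}}$ by $\ip{\Delta_k}{\Delta_{k'}}_\circ$ changes the block sums by a total of $o(1)$. Using orthogonality and \eqref{steps}, we obtain
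\begin{equation}\label{first}
\ip{Xu_b}{r_b}\approx\|u_b\|_\circ^2/\eps
\end{equation}
and
\[
Q_b/\eps\approx\ip{Xv_b}{r_b}-\ip{u_b}{v_b}_\circ-\tfrac12(\|v_b\|_\circ^2-Q_b).
\]
By \eqref{RIP} with $s=M$, the last relation becomes
\begin{equation}\label{second}
(2/\eps-1)Q_b\approx2\ip{Xv_b}{r_{b+1}}+\|Xv_b\|^2 .
\end{equation}

\paragraph{Step 2: The entropy bound is attained.}
Let $w_b$ be any vectors supported on $T_b$ with $\sum_b\|w_b\|_\circ^2=O(1)$. Let $z_b$ be either $r_b$, or $Xx_b$ with $x_b$ supported on $T_{<b}$ and $\|x_b\|_\circ=O(1)$. For $\theta\in[0,1]$, consider
\[
(z_{b1},w_{b1})=\Big(r_b,\ \frac{u_b}{\eps\|r_b\|^2}\Big),\qquad (z_{b2},w_{b2})=(z_b,\pm\theta w_b),
\]
where the signs may depend on $b$. Replacing the vector $r_b$ by $r_b-(r^0-\xi)$ in the $z$ entries gives a test of order $B$, because $\|\beta^k-\beta^0\|_\Sigma=O(1)$ by Proposition~\ref{phases}. The replacement changes the value by $o(1)$. Indeed, $r^0-\xi$ is the same small vector for all $b$, and sums of the $w_{bi}$ over any set of blocks are bounded by orthogonality.

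Put
\[
S=\sum_b\frac{\|u_b\|_\circ^2}{\eps^2\|r_b\|^2},\qquad 
\Gamma=\sum_b\Big|\ip{z_b}{Xw_b}-\frac{\ip{z_b}{r_b}\ip{u_b}{w_b}_\circ}{\eps\|r_b\|^2}\Big| .
\]
With the best signs, Proposition~\ref{budget} and \eqref{first} give
\begin{equation}\label{tight}
S/2+\theta\Gamma-C\theta^2\le|N|\rho^2/2+o(1).
\end{equation}
On the other hand, \eqref{steps} gives $a_k^2\ge(1-o(1))\eps^2\rho^2\|r_{b+1}\|^2$ for $k\in I_b$. Hence
\[
\sum_b\sum_{k\in I_b\cap N}\Big(\rho^2-\frac{a_k^2}{\eps^2\|r_b\|^2}\Big)_+\le o(1)+\frac{M\rho^2}{\alpha^2}\sum_b(\|r_b\|^2-\|r_{b+1}\|^2)=o(1).
\]
Together with \eqref{tight} at $\theta=0$, this shows
\begin{equation}\label{size}
\sum_b\sum_{k\in I_b\cap N}\Big|\frac{a_k^2}{\eps^2\|r_b\|^2}-\rho^2\Big|=o(1).
\end{equation}
So $S=|N|\rho^2+o(1)$. Letting $\theta\to0$ slowly in \eqref{tight} gives $\Gamma=o(1)$. That is, for all $z_b,w_b$ as above,
\begin{equation}\label{rigid}
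\ip{z_b}{Xw_b}\approx\frac{\ip{z_b}{r_b}\ip{u_b}{w_b}_\circ}{\eps\|r_b\|^2}.
\end{equation}

Put $\tau_b=\|u_b\|_\circ^2/(\eps\|r_b\|^2)$. By \eqref{size}, $\max_b\tau_b=o(1)$ and $\sum_b\tau_b=O(1)$. Taking $w_b=u_b$ in \eqref{rigid} gives
\begin{equation}\label{innov}
\ip{Xx_b}{Xu_b-\tau_br_b}\approx0 .
\end{equation}
We also have
\begin{equation}\label{diag}
\ip{Xw_b}{Xu_b}\approx\ip{w_b}{u_b}_\circ .
\end{equation}
To see this, let $\eta=1/B+\max_b\|u_b\|_\circ=o(1)$ and apply \eqref{RIP}. The blocks with $|T_b|\le\eta m$ contribute $O(d_{\eta m})=o(1)$. There are at most $1/\eta$ other blocks, and by Cauchy--Schwarz they contribute $O(\sqrt\eta)$.

\paragraph{Step 3: An inequality for the revisits.}
Let $\Pi_1=1$ and $\Phi_1=0$, and define
\[
\Pi_{b+1}=\frac{\Pi_b}{1-\tau_b},\qquad \Phi_{b+1}=\Phi_b+\Pi_{b+1}v_b,\qquad y_b=\Pi_br_b+X\Phi_b .
\]
The $\Pi_b$ are nondecreasing and bounded. The partial sums of $u_b+v_b$ and of $u_b$ are bounded in $\|\cdot\|_\circ$, hence so are those of $v_b$. Summation by parts gives $\|\Phi_b\|_\circ=O(1)$. The vector $\Phi_b$ is supported on $T_{<b}$, and
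\begin{equation}\label{yb}
y_{b+1}=\Pi_{b+1}(r_b-Xu_b)+X\Phi_b=y_b-\Pi_{b+1}(Xu_b-\tau_br_b).
\end{equation}

For any index $J$, up to one past the last block, put $\mathcal Q_J=\sum_{b<J}\Pi_{b+1}^2Q_b$. Multiply \eqref{second} by $\Pi_{b+1}^2$, substitute $\Pi_{b+1}r_{b+1}=y_{b+1}-X\Phi_{b+1}$, and sum over $b<J$. The quadratic terms telescope:
\begin{equation}\label{lyap}
(2/\eps-1)\mathcal Q_J+\|X\Phi_J\|^2=2\sum_{b<J}\ip{X(\Phi_{b+1}-\Phi_b)}{y_{b+1}}+o(1).
\end{equation}

Let $P_i$ and $P_{<i}$ denote restriction to $T_i$ and $T_{<i}$. These are $\circ$-orthogonal projections. Split $\Phi_{b+1}-\Phi_b$ into its parts on $T_i$ for $i\le b$. Against the $i$-th part, use \eqref{yb} in the form
\[
y_{b+1}=y_{i+1}-\sum_{i<l\le b}\Pi_{l+1}(Xu_l-\tau_lr_l).
\]
The sum on the right of \eqref{lyap} becomes
\[
\sum_{i<J}\ip{XP_i\Phi_J}{y_{i+1}}-\sum_{l<J}\Pi_{l+1}\ip{XP_{<l}(\Phi_J-\Phi_l)}{Xu_l-\tau_lr_l}.
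\]
The second sum is $o(1)$ by \eqref{innov}. In the first, insert the first expression in \eqref{yb}. Then apply \eqref{rigid}, with $z_i=r_i$ and with $z_i=X\Phi_i$, and \eqref{diag}, all with $w_i=P_i\Phi_J$. The result is
\[
\frac1\eps\sum_{i<J}\Big((1-\eps)\Pi_{i+1}+\frac{\ip{X\Phi_i}{r_i}}{\|r_i\|^2}\Big)\ip{u_i}{\Phi_J}_\circ+o(1).
\]
In each $u_i$, replace the coefficients $a_k$ by $\operatorname{sgn}(a_k)\eps\rho\|r_i\|$. By \eqref{size} the squared changes sum to $o(1)$. By orthogonality, the expression then changes by $o(1)$.

Now expand $\Phi_J$ into single revisits. Let a revisit $k$ lie in block $b(k)$. It is $\circ$-orthogonal to all first visits except the one to its own cluster, which lies in a block $i(k)\le b(k)$. Since $|\ip{e_j}{e_{j'}}_\circ|\le1$, \eqref{lyap} yields
\begin{multline}\label{key}
(2-\eps)\mathcal Q_J+\eps\|X\Phi_J\|^2\\
\le2\Big(1-\eps+\max_{i<J}\frac{\|X\Phi_i\|}\alpha\Big)\sum_{k\notin N,\ b(k)<J}\Pi_{b(k)+1}|a_k|\cdot\eps\rho\,\Pi_{i(k)+1}\|r_{i(k)}\|+o(1).
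\end{multline}
Because $\rho\le C|a_k|$ and $\|X\Phi_i\|=O(1)$, a first consequence is
\begin{equation}\label{crude}
\|X\Phi_J\|^2\le C\mathcal Q_J+o(1)\qquad\text{for every }J.
\end{equation}

\paragraph{Step 4: The revisits have negligible total size.}
Choose $J$ so that the blocks $b<J$ make up $[0,K')$. By the definition of $K'$, the revisits before any $k<K'$ have total squared size at most $\gamma$. So \eqref{crude} gives $\|X\Phi_i\|\le C\sqrt\gamma+o(1)$ for $i<J$.

By \eqref{energy}, the first visits in block $b$ lower the training error by $(1+o(1))(2-\eps)\tau_b\|r_b\|^2$. Since $\tau_b=o(1)$ and $\eps\ge\eps_0$, this is at most $(1-(1-\tau_b)^2)\|r_b\|^2$. The revisits lower it by at most $CQ_b$. Hence
\[
\Pi_{b+1}^2\|r_{b+1}\|^2\ge\Pi_b^2\|r_b\|^2-CQ_b .
\]
For $k\in I_b$ the same holds with $r^k$ in place of $r_{b+1}$, counting in $Q_b$ only the revisits before $k$. Chaining these inequalities, every revisit $k<K'$ satisfies
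\[
\Pi_{b(k)+1}^2\|r^k\|^2\ge\Pi_{i(k)}^2\|r_{i(k)}\|^2-C\gamma .
\]
Now use $\|r^k\|\ge\alpha$, $\Pi_{i+1}=(1+o(1))\Pi_i$ and \eqref{steps}. We get
\[
\eps\rho\,\Pi_{i(k)+1}\|r_{i(k)}\|\le(1+C\gamma+o(1))\,\Pi_{b(k)+1}|a_k| .
\]
So \eqref{key} becomes
\[
(2-\eps)\mathcal Q_J\le\big(2-2\eps+C\sqrt\gamma+o(1)\big)\mathcal Q_J+o(1).
\]
Choose $\gamma$ with $C\sqrt\gamma\le\eps_0/2$. Then $\mathcal Q_J=o(1)$. For large $n$ the threshold $\gamma$ is therefore never exceeded, and $K'=K$. Since $\rho\le C|a_k|$, this proves (i).

\paragraph{Step 5: Conclusion.}
The revisits contribute $o(1)$ to the sum in (ii), because $q_k$ and $\rho$ are both $O(|a_k|)$. The first visits contribute $o(1)$ by \eqref{size}, \eqref{steps} and the bound $\sum_b\sum_{k\in I_b}\rho^2(\|r_b\|-\|r^k\|)^2\le CM\rho^2$. This proves (ii).

By (i) and \eqref{crude}, both $\|X\Phi_b\|$ and $\rho\|\Phi_b\|_1$ are $o(1)$, uniformly in $b$. So \eqref{P} with $s=0$ gives $\|\Phi_b\|_\Sigma=o(1)$. Summation by parts gives $\|\sum_bv_b\|_\Sigma=o(1)$. Finally,
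\[
\Big\|\sum_bu_b\Big\|_\circ^2=\sum_{k\in N}a_k^2=\sum_ka_k^2+o(1).
\]
This proves (iii). \qed

\subsection{Additional Details for Section~\ref{sec:exact}}

\subsubsection{Proof of Theorem~\ref{main}}\label{app:main}
For $k\le k_0$, parts (i) and (ii) follow from Proposition~\ref{phases}(ii). Part (iii) concerns only $k\ge k_0$, since $\eps\rho^2k_0=o(1)$.

Fix $\alpha,\eps_0\in(0,1/4)$. We first consider any $K\ge k_0$ with $\|r^k\|\ge\alpha$ for $k_0\le k<K$. All sums run over this range.

\emph{The case $\eps\ge\eps_0$.} Theorem~\ref{norevisit}(iii), the bound $R_{k_0}=o(1)$ and \eqref{energy} give
\[
R_K=\eps^2\sum\lambda_k^2+o(1)=\frac\eps{2-\eps}(1-\|r^K\|^2)+o(1).
\]
First visits use distinct coordinates, so Theorem~\ref{norevisit}(i) gives $\rho\|\beta^K\|_1=\rho\sum\eps\lambda_k+o(1)$. By Theorem~\ref{norevisit}(ii), $\max q_k=o(1)$. Using that part again, with \eqref{energy} and Cauchy--Schwarz,
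\begin{align*}
\|r^{k_0}\|-\|r^K\|&=(1+o(1))(1-\eps/2)\sum\eps\lambda_kq_k=(1-\eps/2)\rho\|\beta^K\|_1+o(1),\\
\log\frac{\|r^{k_0}\|^2}{\|r^K\|^2}&=(1+o(1))\eps(2-\eps)\sum q_k^2=\eps(2-\eps)\rho^2K+o(1).
\end{align*}
So (i)--(iii) hold at $K$.

\emph{The case $\eps<\eps_0$.} Proposition~\ref{phases}(iii) gives (i) and (ii) with error $O(\eps_0)+o(1)$. For (iii), let $t=(1-o(1))\rho$ be the lower bound on $q_k$. Propositions~\ref{length}(i) and~\ref{phases} give
\[
\sum\eps\lambda_kq_k\le(1+\eps)(1-\|r^K\|)+o(1),\qquad \sum\eps\lambda_kt\ge1-\|r^K\|-o(1).
\]
Since $\lambda_k\ge\alpha q_k$, it follows that
\[
0\le\sum\eps(q_k^2-t^2)\le\frac2\alpha\sum\eps\lambda_k(q_k-t)\le\frac{2\eps_0}\alpha+o(1).
\]
Also $\sum\eps q_k^2\le2/\alpha^2$ and $q_k\le1$. Expanding $\log(1-\eps(2-\eps)q_k^2)$ therefore gives
\[
\log\frac{\|r^{k_0}\|^2}{\|r^K\|^2}=\eps(2-\eps)\rho^2K+O(\eps_0/\alpha^2)+o(1).
\]

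\emph{The end of the path.} Let $K$ be the first index with $\|r^K\|<\alpha$. The preceding estimates apply to it. For $k\ge K$, Proposition~\ref{length}(i) gives $\rho\|\beta^k-\beta^K\|_1\le3\alpha$. Also $\|X(\beta^k-\beta^K)\|\le2\alpha$. So \eqref{P} gives $\|\beta^k-\beta^K\|_\Sigma\le6\alpha$. Thus both sides of (i) and (ii) change by $O(\alpha)$ after $K$. The training error and the exponential in (iii) are both nonincreasing, and at $K$ they are at most $\alpha^2+O(\eps_0/\alpha^2)+o(1)$.

We have proved (i)--(iii), for all $\eps$ and $k$, with error $O(\alpha+\eps_0/\alpha^2)+o(1)$ and an absolute implied constant. Take $\eps_0=\alpha^3$ and let $\alpha\to0$ sufficiently slowly. Part (iv) follows from (i) and Proposition~\ref{phases}(i) on letting $k\to\infty$. \qed

\subsubsection{Proof of Corollary~\ref{lasso}}
Run \ebs\ with $\eps=1/n$, and take the first iterate with $\|r^k\|\le s$, or the limit if $s=0$. Either $k=0$ or $\|r^k\|\ge(1-\eps)s$. This iterate is feasible, so Theorem~\ref{main}(ii) gives $\rho\|\tilde\beta_s\|_1\le1-s+o(1)$. By \eqref{P},
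\[
1\le\big(1+\|\tilde\beta_s-\beta^*\|_\Sigma^2\big)^{1/2}\le s+\rho\|\tilde\beta_s\|_1+o(1)\le1+o(1).
\]
Both claims about $\tilde\beta_s$ follow, and the ratio is read off from Theorem~\ref{main}(ii). \qed

\end{document}
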